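\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
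\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\setlist[enumerate,1]{label={(\roman*)}}

\title{Completions of triangulated categories without enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krause and Keller show that a phantomless completion of a triangulated category is triangulated, provided the category has an enhancement. We prove that this proviso cannot be removed: over every field there is a triangulated category whose sequential Cauchy completion is phantomless, but has no triangulated structure extending the given one. Even for an algebraic category, the triangulation of the completion can depend on the enhancement. On the other hand, we show that every family of cohomological functors with discrete Hom groups generates a triangulated category. This covers Neeman's metric completions and Krause's cohomological quotients, and it completes discrete cluster categories with arbitrarily many accumulation points.
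\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most ways of building a new triangulated category from an old one consult a model at some point. Completions promise to do better. One adjoins colimits of Cauchy sequences to a triangulated category $\cT$, working inside the category $\Mod\cT$ of additive functors, and hopes that the triangles come along. Cummings and Gratz \cite{CG} show that this can be carried out by hand for discrete cluster categories, and Matou\v{s}ek \cite{Mat} identifies their completion, as a triangulated category, with the one of Paquette and Y{\i}ld{\i}r{\i}m \cite{PY}. This paper is about the question underneath such computations: when does the triangulated structure of $\cT$, on its own, pass to a completion?

There are two general answers. Krause \cite{Kra20} considers classes of Cauchy sequences which are closed under suspensions and cones and are \emph{phantomless}, meaning that $\lim^1_n\colim_m\Hom(x_n,y_m)=0$ for any two sequences in the class. The completion is then triangulated, as long as $\cT$ has a morphic enhancement in the sense of Keller's appendix to \cite{Kra20}. Neeman \cite{Nee18,Nee20} needs no enhancement, but pays for this by discarding objects. From the category $\fL_\cM$ of all colimits of Cauchy sequences for a good metric $\cM$, he keeps only the subcategory $\fS_\cM$ of compactly supported ones.

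Compact support makes the $\lim^1$ terms vanish. One might therefore expect both theorems to be cases of a single statement, namely that every phantomless completion is triangulated. Our main result is that this is false, even for the completion $\widehat\cT$ along all of Krause's Cauchy sequences.

\begin{theorem}[Theorem~\ref{T:counter}]\label{T:intro1}
Over every field there is a triangulated category $\cT'$ with a good metric $\cM$ such that $\fL_\cM=\widehat{\cT'}$ is phantomless, but no triangulated structure on $\widehat{\cT'}$ makes the embedding $\cT'\to\widehat{\cT'}$ exact.

Moreover, there is an algebraic triangulated category $\cT$ with phantomless completion, and an exact autoequivalence of $\cT$, which does not extend to an exact autoequivalence of $\widehat\cT$ for any triangulated structure making $\cT\to\widehat\cT$ exact.
\end{theorem}

So the enhancement in the theorem of Krause and Keller is needed for the existence of the triangulation, and where an enhancement exists the result can depend on it. In both examples the towers $\colim_m\Hom(x_n,y_m)$ even satisfy the Mittag-Leffler condition.

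The two categories in Theorem~\ref{T:intro1} have the same underlying additive category. We start from a $2$-periodic algebraic category $\cT$ and twist its suspension by an automorphism which is inner on every finite set of objects. The axioms of a triangulated category only ever mention finitely many objects, so they survive the twist. The completion sees infinitely many objects at once. There, the square of the new suspension fixes a certain morphism, but moves every triangle which could be built on it. The obstruction is a $\lim^1$ class that is invisible to morphisms between objects, and we extract it from the four subspace problem. Changing triangles by a central unit goes back to Balmer \cite{Bal}, and gluing finite stages along a $\lim^1$ class is modelled on Wilkerson's classification of spaces of the same $n$-type for all $n$ \cite{Wil}.

What, then, makes Neeman's theorem work? Write a cohomological functor $X$ as a filtered colimit of objects $x_i\in\cT$. For a second cohomological functor $Y$, the group $\Hom(X,Y)$ is the limit of the groups $Y(x_i)$. We call a category of cohomological functors \emph{discrete} if these inverse systems are isomorphic to constant pro-groups, for all of its objects and their suspensions. We show that this property suffices, with no metric and no countability assumption.

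\begin{theorem}[Theorem~\ref{T:discrete}]\label{T:intro2}
Let $\cT$ be an essentially small triangulated category. Every discrete category $\cS$ of cohomological functors on $\cT$ generates a discrete, idempotent complete triangulated category $\langle\cS\rangle\subseteq\Mod\cT$. Its distinguished triangles are the triangles with terms in $\langle\cS\rangle$ which are filtered colimits of distinguished triangles of $\cT$.
\end{theorem}

Neeman's completions are discrete. So are Krause's cohomological quotients, which include Verdier quotients and idempotent completions, and whose triangulated structure is constructed without an enhancement in \cite[Theorem~5.1]{Kra05}. These two theorems are the closest predecessors of Theorem~\ref{T:intro2}. That filtered colimits of triangles need not satisfy the axioms in general is well known, cf.\ \cite[\S3.1]{Cai}. In the proof we treat the octahedral axiom as a system of linear equations, a point of view which also appears in work of He and Le \cite{HL}.

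Finally, we return to discrete cluster categories $\cC(\cZ)$, where Theorem~\ref{T:intro2} reaches further than any metric. In \cite{CG} the set $\cZ$ of marked points has finitely many accumulation points. We drop this restriction.

\begin{theorem}[Theorem~\ref{T:cluster}]
The arcs of the closure $\overline\cZ$ are the indecomposable objects of a triangulated subcategory of cohomological functors on $\cC(\cZ)$. If $\cZ$ has uncountably many accumulation points, then this category is not contained in any metric completion of $\cC(\cZ)$.
\end{theorem}

\section{Conventions}

Subcategories are full, triangulated categories are essentially small unless they are the auxiliary category $\cD$ of Section~\ref{S:counter}, and suspension functors are automorphisms. We fix a field $\bK$ for Sections~\ref{S:counter} and~\ref{S:example}.

The \emph{mapping cone} of a morphism $(f,g,h)$ from a triangle $X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{w}\Sigma X$ to a triangle $(u',v',w')$ is
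\begin{equation}\label{E:cone}
Y\oplus X'\xrightarrow{\left(\begin{smallmatrix}-v&0\\ g&u'\end{smallmatrix}\right)}Z\oplus Y'\xrightarrow{\left(\begin{smallmatrix}-w&0\\ h&v'\end{smallmatrix}\right)}\Sigma X\oplus Z'\xrightarrow{\left(\begin{smallmatrix}-\Sigma u&0\\ \Sigma f&w'\end{smallmatrix}\right)}\Sigma Y\oplus\Sigma X'.
\end{equation}
Axiom TR3 says that a commutative square $(f,g)$ between distinguished triangles has a \emph{fill-in} $h$. We use the octahedral axiom in the following equivalent form: $h$ can be chosen so that \eqref{E:cone} is distinguished, see \cite[Theorem~1.8]{Nee91} and \cite[Proposition~1.4.6]{Nee01}.

\section{Preliminaries}

Let $\cT$ be a triangulated category.

\subsection{Cohomological functors}

We identify $\cT$ with the representable functors in the category $\Mod\cT$ of contravariant additive functors to abelian groups. Any automorphism of $\cT$, in particular $\Sigma$, induces an automorphism of $\Mod\cT$, which we denote by the same symbol. The finitely presented functors form an exact abelian subcategory $\fp\cT$, whose ind-completion is $\Mod\cT$. For $X\in\Mod\cT$ the following are equivalent, cf.\ \cite[Section~2]{Kra00}: $X$ is cohomological; $X$ is a filtered colimit of objects of $\cT$; the functor $\Hom(-,X)$ is exact on $\fp\cT$. We write $\Ind\cT$ for the subcategory of these functors. A diagram in $\Ind\cT$ indexed by a finite poset is a filtered colimit of diagrams in $\cT$ \cite[Theorem~6.4.3]{KS}.

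\subsection{Completions}

A \emph{good metric} $\cM$ is a chain $\cT=B_0\supseteq B_1\supseteq\cdots$ of extension closed subcategories containing $0$, with $\Sigma^{\pm1}B_{n+1}\subseteq B_n$. A sequence $x_1\to x_2\to\cdots$ is \emph{Cauchy with respect to $\cM$} if, for each $n$, the cone of $x_m\to x_{m+1}$ lies in $B_n$ for $m\gg0$. The colimits of these sequences form the subcategory $\fL_\cM\subseteq\Ind\cT$. A functor is \emph{compactly supported at $n$} if it inverts all morphisms with cone in $B_n$. Neeman's completion $\fS_\cM$ consists of the objects of $\fL_\cM$ which are compactly supported at some $n$.

Krause's notion needs no metric. To tell the two apart, we call a sequence \emph{Hom-Cauchy} if, for each $y\in\cT$, the map $\Hom(y,x_m)\to\Hom(y,x_{m+1})$ is bijective for $m\gg0$. The colimits of these sequences form the \emph{sequential Cauchy completion} $\widehat\cT\subseteq\Ind\cT$, which depends only on the additive category $\cT$. The class of all Hom-Cauchy sequences contains the constant sequences and is closed under suspensions. By the five lemma it is also closed under cones, however the fill-ins are chosen. We say that $\widehat\cT$ is \emph{phantomless} if $\lim^1_nY(x_n)=0$ for all Hom-Cauchy sequences $(x_n)$ and all $Y\in\widehat\cT$.

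\subsection{Pro-groups}

For $M,N\in\Mod\cT$ write $M$ as a filtered colimit of objects $M_i\in\fp\cT$, and let $\bH(M,N)$ be the pro-group $(\Hom(M_i,N))_i$. This defines a bifunctor to the abelian category of pro-groups. It is left exact in each variable, and $\lim\bH(M,N)=\Hom(M,N)$. If $X\in\Ind\cT$, then $\bH(X,-)$ is exact, as we may choose the $X_i$ to be representable. The functor $\bH(-,X)$ is exact as well, since it is the extension to ind-objects of an exact functor, cf.\ \cite[Section~8.6]{KS}.

We call a pro-group \emph{constant} if it is isomorphic to a group. Constant pro-groups are closed under kernels, cokernels and extensions \cite[Section~8.6]{KS}. A directed poset is \emph{cofinite} if each element has finitely many predecessors. Every filtered category receives a cofinal functor from such a poset.

\begin{lemma}\label{L:lim}
If an inverse system $G$ over a cofinite directed poset $I$ is constant as a pro-group, then $\lim^nG=0$ for all $n>0$.
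\end{lemma}

\begin{proof}
This is clear for a constant system, as the nerve of $I$ is contractible. The kernel and cokernel of the map from the constant system $\lim G$ to $G$ are pro-zero, so we may assume that $G$ is pro-zero. By recursion there is a monotone map $\sigma\colon I\to I$ with $i\le\sigma i$ such that all $G_{\sigma i}\to G_i$ vanish. On the standard complex, whose cochains are families $c(i_0,\dots,i_n)\in G_{i_0}$, the operator sending $c$ to
\[
(i_0,\dots,i_{n-1})\longmapsto\sum_k(-1)^kc(i_0,\dots,i_k,\sigma i_k,\dots,\sigma i_{n-1})
\]
is a homotopy between the identity and the map induced by the morphisms $G_{\sigma i}\to G_i$, which is zero.
\end{proof}

\section{A phantomless completion which is not triangulated}\label{S:counter}

\begin{theorem}\label{T:counter}
There is a $\bK$-linear category with two triangulated structures $\cT$ and $\cT'$, and a chain of subcategories $\cM$ which is a good metric for both, such that the following hold.
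\begin{enumerate}
\item For both structures we have $\fL_\cM=\widehat\cT$. For every sequence $(x_n)$ in $\cT$ and every $Y\in\widehat\cT$ the tower $(Y(x_n))_n$ is Mittag-Leffler. In particular, $\widehat\cT=\widehat{\cT'}$ is phantomless.
\item No triangulated structure on $\widehat{\cT'}$ makes the embedding $\cT'\to\widehat{\cT'}$ exact.
\item The category $\cT$ is algebraic. It has an exact autoequivalence $G$ which does not extend to an exact autoequivalence of $\widehat\cT$, for any triangulated structure making $\cT\to\widehat\cT$ exact.
\end{enumerate}
\end{theorem}

We construct the two structures in the next three subsections, and prove the theorem in the last two.

\subsection{Four subspaces}

Let $\Lambda$ be the path algebra of the quiver of type $D_4$ whose three arrows end at the central vertex. To a $\bK[t]$-module $M$ we attach, functorially, a short exact sequence of representations
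\[
0\to W(M)\to V(M)\xrightarrow{q}N(M)\to0 .
\]
Here $V(M)$ is the space $M\oplus M$ together with the three subspaces $M\oplus0$, $0\oplus M$ and the diagonal. The subrepresentation $W(M)$ is the graph $\{(m,tm)\}$ of $t$, placed at the central vertex, and $N(M)$ is the quotient. Via $(m,m')\mapsto m'-tm$, the central space of $N(M)$ is $M$, and its three structure maps are $-t$, $1$ and $1-t$.

\begin{lemma}\label{L:four}
Let $M$ and $M'$ be $\bK[t]$-modules on which $t$ acts locally nilpotently.
\begin{enumerate}
\item We have $\Hom_\Lambda(N(M),V(M'))=0$.
\item If $\rho\colon N(M)\to N(M')$ is such that $\rho q$ factors through $q\colon V(M')\to N(M')$, then $\rho=N(\bar\rho)$ for a unique $\bK[t]$-linear map $\bar\rho\colon M\to M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The last two structure maps of $N(M)$ are surjective. So a morphism to $V(M')$ sends the central space into the intersection of $0\oplus M'$ with the diagonal, which is zero. As the structure maps of $V(M')$ are injective, the morphism vanishes.

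(ii) A morphism $V(M)\to V(M')$ preserves the three subspaces, and so has the form $\bar\rho\oplus\bar\rho$ for a $\bK$-linear map $\bar\rho$. It descends to the quotients if and only if it preserves the graph of $t$, that is, if and only if $\bar\rho$ is $\bK[t]$-linear. The map $N(\bar\rho)$ equals $\bar\rho$ on the central space, which gives uniqueness.
\end{proof}

For $n\ge1$ set $H_n=\bK[t]/(t^n)$, and let $\iota_n\colon H_n\to H_{n+1}$ be multiplication by $t$. Let $H=\bigoplus_nH_n^{(\bN)}$, and let $\varphi_n\colon H_n\to H$ be the inclusion of one of the summands $H_n$.

\begin{lemma}\label{L:lim1}
There are no $\bK[t]$-linear maps $\rho_n\colon H_n\to H$ with $\rho_{n+1}\iota_n-\rho_n=\varphi_n$ for all $n$.
\end{lemma}

\begin{proof}
For every $m$ we would have $\rho_1(1)=t^m\rho_{m+1}(1)-\sum_{n\le m}\varphi_n(t^{n-1})$. Thus $\rho_1(1)$ would have a non-zero component in the summand $\varphi_m(H_m)$ for every $m$.
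\end{proof}

\subsection{An algebraic category}

For the rest of this section all complexes and dg categories are $\bZ/2$-graded. For a dg category $\cA$ we denote by $\tr\cA$ the homotopy category of finite one-sided twisted complexes over $\cA$ \cite{BK}. It is an algebraic triangulated category with $\Sigma^2=\id$.

Let $\cD$ be the homotopy category of complexes of projective $\Lambda$-modules. We replace each representation by its standard two-term projective resolution. This is an exact functor which commutes with direct sums and preserves finite dimensionality. Since $\Lambda$ is hereditary, it embeds the representations as a full subcategory of $\cD$.

Let $\cE$ be the $\bK$-linear category of the poset $a\xrightarrow{u}b$. Let $\cB$ be the $\bK$-linear category of the ladder, with objects $a_n,b_n$ for $n\ge1$, rungs $u_n\colon a_n\to b_n$, and steps $i_n\colon a_n\to a_{n+1}$ and $i_n\colon b_n\to b_{n+1}$, all squares being commutative. We view both as dg categories in even degree. Let $\pi\colon\cB\to\cE$ forget the index, and let $\cB_n\subseteq\cB$ consist of the objects with index at most $n$. Define dg functors from $\cE$ to complexes of projective $\Lambda$-modules by
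\[
\Theta_n(a\to b)=\bigl(W(H_n)\to V(H_n)\bigr),\qquad\Theta'(a\to b)=\bigl(V(H)\xrightarrow{q}N(H)\bigr).
\]
On $\cB$ we define two dg functors $R$ and $R'$. The first sends $u_n$ to $\Theta_n(u)$ and the steps to $W(\iota_n)$ and $V(\iota_n)$. The second is $R'=\Theta'\pi$. Composites of the maps $\iota_k$ give a natural transformation $\kappa_n\colon R\to\Theta_n\pi$ on $\cB_n$, which is the identity at $a_n$ and $b_n$. All of these extend to twisted complexes.

\begin{definition}
Let $\cA$ be the trivial square-zero extension of $\cB$ with the same objects and with morphism complexes
\[
\cA(x,y)=\cB(x,y)\oplus\Hom_\Lambda(Rx,R'y).
\]
We set $\cT=\tr\cA$. The \emph{level} $\ell(x)$ of a twisted complex $x$ is the least $n\ge1$ such that $x$ only involves objects of $\cB_n$. We write $\cT_n$ for the triangulated subcategory of twisted complexes of level at most $n$.
\end{definition}

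The projection $\cA\to\cB$ induces an exact functor $P\colon\cT\to\tr\cB$, and the inclusion $\cB\to\cA$ induces a section of $P$. We abbreviate $RP$, $R'P$ and $\pi P$ to $R$, $R'$ and $\pi$. For twisted complexes $x$ and $y$, the kernel of $P$ on the morphism complex is $\Hom_\Lambda(Rx,R'y)$, since the extension has square zero. We obtain a long exact sequence, natural in $x,y\in\cT$,
\begin{equation}\label{E:les}
\cdots\to\tr\cB(Px,\Sigma^{-1}Py)\to\cD(Rx,R'y)\xrightarrow{j}\cT(x,y)\to\tr\cB(Px,Py)\to\cdots.
\end{equation}
Naturality of $j$ means that $f'\circ j(m)\circ f=j(R'f'\circ m\circ Rf)$. In particular, the morphisms of the form $j(m)$ make up an ideal $\fn=\ker P$ with $\fn^2=0$ and $\Sigma\fn=\fn$. If $x$ and $y$ come from $\tr\cB$, then \eqref{E:les} splits, and $\cT(x,y)=\tr\cB(x,y)\oplus\cD(Rx,R'y)$.

Taking cones of the rungs gives distinguished triangles
\[
\delta_n=\bigl(a_n\xrightarrow{u_n}b_n\xrightarrow{v_n}c_n\xrightarrow{w_n}\Sigma a_n\bigr)
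\]
of level $n$, and morphisms of triangles $(i_n,i_n,h_n)\colon\delta_n\to\delta_{n+1}$. We identify $Rc_n$ with $N(H_n)$ in $\cD$, so that $Rv_n=q$ and $Rh_n=N(\iota_n)$. Since $R'b_n=N(H)$, there is a morphism
\[
f_n=j(N(\varphi_n))\colon c_n\to b_n .
\]

\begin{lemma}\label{L:central}
For each $n$ there is a natural endomorphism $z_n$ of the identity functor of $\cT_n$, with components in $\fn$, such that:
\begin{enumerate}
\item $z_{n,c_n}=v_nf_n$, and $z_n$ vanishes at $a_k$, $b_k$, $\Sigma a_k$, $\Sigma b_k$ and $\Sigma c_k$ for all $k\le n$;
\item for each $f\colon x\to y$ in $\cT_n$ there is an $e\colon y\to x$ in $\fn$ with $z_{n,y}f=fef$.
\end{enumerate}
\end{lemma}

\begin{proof}
The category $\tr\cE$ is the $2$-periodic derived category of the quiver $A_2$. It is Krull--Schmidt, and its indecomposable objects form a cycle
\[
a\xrightarrow{u}b\xrightarrow{v}c\xrightarrow{w}\Sigma a\to\Sigma b\to\Sigma c\to a.
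\]
The morphisms between them are spanned by the identities and these six arrows. Consider the morphism
\[
\varepsilon\colon\Theta_nc=N(H_n)\xrightarrow{N(\varphi_n)}N(H)=\Theta'b\xrightarrow{\Theta'v}\Theta'c .
\]
We have $\Theta'w\circ\varepsilon=0$, and $\varepsilon\circ\Theta_nv=\Theta'v\circ\Theta'u\circ V(\varphi_n)=0$. Hence there is a natural transformation $\omega\colon\Theta_n\to\Theta'$ on $\tr\cE$ which is $\varepsilon$ at $c$ and zero at the other five indecomposable objects. Moreover, $\omega\circ\Theta_nr=0$ for every radical morphism $r$. Set $z_{n,x}=j(\omega_{\pi x}\kappa_{n,x})$. This is natural in $x\in\cT_n$ and satisfies (i).

For (ii), write $\pi f$, up to isomorphism, as $\id_d\oplus r$ with $r$ radical. The morphism $e'=\omega_d\oplus0\colon\Theta_n\pi y\to\Theta'\pi x$ satisfies $\omega_{\pi y}\circ\Theta_n\pi f=\Theta'\pi f\circ e'\circ\Theta_n\pi f$. Using the naturality of $\kappa_n$ twice, we get
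\[
z_{n,y}f=j(\omega_{\pi y}\circ\Theta_n\pi f\circ\kappa_{n,x})=j(R'f\circ e'\kappa_{n,y}\circ Rf)=f\circ j(e'\kappa_{n,y})\circ f.\qedhere
\]
\end{proof}

\subsection{Twisting the suspension}

For $x\in\cT_m$ consider the automorphism
\[
s^m_x=1+\sum_{\ell(x)\le n<m}z_{n,x}.
\]
Since $\fn^2=0$, we have $s^{m+1}_x=(1+z_{m,x})s^m_x$. For a morphism $f\colon x\to y$ in $\cT_m$ set $g(f)=s^m_yf(s^m_x)^{-1}$. As $z_m$ is natural on $\cT_m$, this does not depend on $m$. So $g$ is a $\bK$-linear automorphism of $\cT$ which fixes all objects, and $s^m\colon\id\to g$ is a natural isomorphism on $\cT_m$.

\begin{proposition}\label{P:twist}
The category $\cT$ has a triangulated structure $\cT'$ with suspension $\Sigma'=g\Sigma$. A triangle with terms in $\cT_m$ is distinguished in $\cT'$ if and only if it has the form $(u,v,s^m_{\Sigma x}w)$ for a distinguished triangle $x\xrightarrow{u}y\xrightarrow{v}c\xrightarrow{w}\Sigma x$ of $\cT$.
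\end{proposition}

\begin{proof}
For fixed $m$, the recipe transports the triangulated structure of $\cT_m$ along the natural isomorphism $s^m\Sigma\colon\Sigma\to\Sigma'$. It therefore defines a triangulated structure on $\cT_m$ with suspension $\Sigma'$.

We claim that the recipes for $m$ and $m+1$ agree on $\cT_m$. Let $(u,v,w)$ be a distinguished triangle of $\cT$ with terms in $\cT_m$. By Lemma~\ref{L:central}(ii) we have $z_{m,\Sigma x}w=wew$ for some $e\in\fn$. Then $1\pm ew$ is an automorphism of $c$ with
\[
(1\pm ew)v=v\qquad\text{and}\qquad w(1\pm ew)=(1\pm z_{m,\Sigma x})w.
\]
So both triangles $(u,v,(1\pm z_{m,\Sigma x})w)$ are distinguished in $\cT$. Since $1-z_m$ is inverse to $1+z_m$, this proves the claim. Each instance of an axiom involves finitely many objects, and can thus be verified in some $\cT_m$.
\end{proof}

The triangles $\delta_n$ are distinguished in $\cT'$, because $s^n=1$ at objects of level $n$. By Lemma~\ref{L:central}(i) we have $\Sigma'i_n=\Sigma i_n$, so $(i_n,i_n,h_n)$ is a morphism of triangles in $\cT'$ as well.

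\begin{lemma}\label{L:G}
The automorphism $G=(\Sigma')^2$ commutes with $\Sigma$ and is an exact autoequivalence of $\cT$. It fixes all objects, all morphisms in $\fn$, all morphisms between objects of equal level, and the steps $i_n$. Moreover,
\[
G(h_n)=h_n-h_nv_nf_n .
\]
\end{lemma}

\begin{proof}
Since $\Sigma^2=\id$, the restriction of $G=g\Sigma g\Sigma$ to $\cT_m$ is conjugation by $r_x=s^m_x\circ\Sigma(s^m_{\Sigma x})$. Endomorphisms in $1+\fn$ commute, so $r_{\Sigma x}=\Sigma r_x$. Thus $G$ commutes with $\Sigma$, and it takes every triangle of $\cT$ to an isomorphic one. Conjugation by elements of $1+\fn$ fixes $\fn$, and $r_x=1$ if $\ell(x)=m$. Finally, take $m=n+1$. By Lemma~\ref{L:central}(i) we have $r=1$ at $a_n$ and $b_n$, and $r_{c_n}=1+v_nf_n$.
\end{proof}

\subsection{Cauchy sequences}

Let $B_0=\cT$, and for $n\ge1$ let $B_n$ consist of the objects $x$ with $\cT(y,x)=0$ for all $y\in\cT_n$. These are thick subcategories of both $\cT$ and $\cT'$, so $\cM=\{B_n\}$ is a good metric on both. For either structure, a morphism has its cone in $B_n$ if and only if it is inverted by $\cT(y,-)$ for all $y\in\cT_n$. It is enough to test this on the finitely many objects $a_k,b_k,\Sigma a_k,\Sigma b_k$ with $k\le n$. Hence a sequence is Cauchy with respect to $\cM$ if and only if it is Hom-Cauchy.

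\begin{proposition}\label{P:ML}
For every sequence $(x_n)$ in $\cT$ and every $Y\in\widehat\cT$, the tower $(Y(x_n))_n$ is Mittag-Leffler.
\end{proposition}

\begin{proof}
Each of $W(H)$, $V(H)$ and $N(H)$ is a countable direct sum of finite dimensional indecomposable modules, and every summand that occurs does so infinitely often. By Gabriel's theorem there are only finitely many indecomposable $\Lambda$-modules. As $\Theta'a=V(H)$, $\Theta'b=N(H)$ and $\Theta'c\cong\Sigma W(H)$, it follows that for each $d\in\tr\cE$ we have $\Theta'd\cong J^{(\bN)}$ for a finite dimensional complex $J$. The complexes $Rx$ are finite dimensional too. So there is an isomorphism
\begin{equation}\label{E:copies}
\cD(Rx,\Theta'd)\cong\cD(Rx,J)^{(\bN)},
\end{equation}
natural in $x\in\cT$, where $\cD(Rx,J)$ is finite dimensional.

Let $y\in B_n$ with $n\ge1$, and let $x\in\cT_n$. By \eqref{E:les} we have $\tr\cB(Px,\Sigma^{-1}Py)\cong\cD(Rx,R'y)$. The left-hand side is finite dimensional, so by \eqref{E:copies} both sides vanish. Now $Ra_1$ is the projective module at the central vertex, where each of $W(H)$, $V(H)$ and $N(H)$ is non-zero. Taking $x=a_1$ and $x=\Sigma a_1$ therefore shows that $\pi y=0$.

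Write $Y$ as the colimit of a Cauchy sequence $(y_m)$, and apply these observations to the cones, formed in $\cT$, of the maps $y_m\to y_{m+1}$. We find that the sequence $(\pi y_m)$ is eventually constant, say with value $d$. Likewise, for each $x\in\cT$ the sequence $\tr\cB(Px,Py_m)$ is eventually constant, so its colimit $F(x)$ is finite dimensional. The colimit of \eqref{E:les} gives an exact sequence of towers
\[
\cD(Rx_n,\Theta'd)\to Y(x_n)\to F(x_n).
\]
By \eqref{E:copies}, the first is a direct sum of copies of one tower of finite dimensional spaces. It is thus Mittag-Leffler, and so is its image in $(Y(x_n))_n$. The quotient by this image is a tower of finite dimensional spaces. The claim follows, since an extension of Mittag-Leffler towers is Mittag-Leffler.
\end{proof}

\subsection{The obstruction}

The sequences $(a_n)$ and $(b_n)$ are Hom-Cauchy, because $\cA(x,i_n)$ is an isomorphism for all $x\in\cB_n$. Let $u\colon X\to Y$ be the colimit of the rungs $u_n$, with colimit maps $\alpha_n\colon a_n\to X$ and $\beta_n\colon b_n\to Y$. Since $G$ fixes the ladder, we may identify $Gu$ with $u$, and then $G$ fixes $\alpha_n$ and $\beta_n$.

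For $m\ge n$ there are no non-zero morphisms $c_n\to a_m$, $c_n\to b_m$ or $b_n\to a_m$ in $\tr\cB$. By the splitting of \eqref{E:les} and Lemma~\ref{L:four}(i), we obtain
\begin{equation}\label{E:homs}
\begin{gathered}
\Hom(c_n,X)=0,\qquad\Hom(c_n,Y)=\Hom_\Lambda(N(H_n),N(H)),\\
\Hom(b_n,X)=\Hom_\Lambda(V(H_n),V(H)).
\end{gathered}
\end{equation}
Every morphism $c_n\to Y$ is represented by an element of $\fn$, and so is fixed by $G$.

\begin{proposition}\label{P:obstruction}
Let $S$ be $\Sigma$ or $\Sigma'$. Suppose that $\widehat\cT$ has a triangulated structure with suspension $S$ in which the triangles $\delta_n$ are distinguished. If
\[
\Delta=\bigl(X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{w}SX\bigr)
\]
is distinguished, then $G\Delta$ is not.
\end{proposition}

\begin{proof}
As $G$ commutes with $S$, we have $G\Delta=(X\xrightarrow{u}Y\xrightarrow{Gv}GZ\xrightarrow{Gw}SX)$. Assume that it is distinguished. By TR3 there are morphisms $\psi\colon Z\to GZ$ and $\gamma_n\colon c_n\to Z$ with
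\[
\psi v=Gv,\qquad Gw\circ\psi=w,\qquad\gamma_nv_n=v\beta_n,\qquad w\gamma_n=S\alpha_n\circ w_n .
\]
The functor $G$ fixes $\delta_n$. Hence both $G\gamma_n$ and $\psi\gamma_n$ complete $(\alpha_n,\beta_n)$ to a morphism $\delta_n\to G\Delta$. Their difference is annihilated by $Gw$, so
\[
G\gamma_n-\psi\gamma_n=Gv\circ\rho_n
\]
for some $\rho_n\colon c_n\to Y$. The difference also vanishes on $v_n$, so $\rho_nv_n$ factors through $u$. Under the identifications \eqref{E:homs}, this says that $\rho_nq$ factors through $q$. By Lemma~\ref{L:four}(ii) we have $\rho_n=N(\bar\rho_n)$ for a $\bK[t]$-linear map $\bar\rho_n\colon H_n\to H$.

Next, $\gamma_{n+1}h_n-\gamma_n$ is annihilated by $w$, and so equals $v\sigma_n$ for some $\sigma_n\colon c_n\to Y$. We compose this equation with $\psi$, and we also apply $G$ to it. Using Lemma~\ref{L:G} and $G\sigma_n=\sigma_n$, we get
\begin{align*}
\psi\gamma_{n+1}\circ h_n-\psi\gamma_n&=Gv\circ\sigma_n,\\
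G\gamma_{n+1}\circ(h_n-h_nv_nf_n)-G\gamma_n&=Gv\circ\sigma_n .
\end{align*}
Now $G\gamma_{n+1}\circ h_nv_n=G\gamma_{n+1}\circ v_{n+1}i_n=Gv\circ\beta_n$. Subtracting the two equations therefore yields
\[
Gv\circ(\rho_{n+1}h_n-\rho_n-\beta_nf_n)=0 .
\]
Since $\Hom(c_n,X)=0$, we may cancel $Gv$. By \eqref{E:homs} this means that $\bar\rho_{n+1}\iota_n-\bar\rho_n=\varphi_n$ for all $n$, contradicting Lemma~\ref{L:lim1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
Part (i) is Proposition~\ref{P:ML} and the discussion before it.

For the other parts, note that an autoequivalence $\widetilde F$ of $\widehat\cT$ which extends an automorphism $F$ of $\cT$ is isomorphic to the induced one. Indeed, by the Yoneda lemma we have $(\widetilde FE)(Fx)\cong\Hom(\widetilde Fx,\widetilde FE)\cong E(x)$ for $E\in\widehat\cT$ and $x\in\cT$. Similarly, a natural isomorphism between two such extensions is determined by its restriction to $\cT$.

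(ii) Suppose that such a triangulated structure exists. By the above, we may assume that its suspension is $\Sigma'$ and that the distinguished triangles of $\cT'$ remain distinguished. Choose a distinguished triangle $\Delta$ on $u$. Rotating it six times gives the distinguished triangle $(\Sigma')^2\Delta=G\Delta$. This contradicts Proposition~\ref{P:obstruction}.

(iii) The functor $G$ is exact on $\cT$ by Lemma~\ref{L:G}. Again we may assume that the suspension of $\widehat\cT$ is $\Sigma$. An exact extension of $G$ is then isomorphic to the induced functor, together with the identity $G\Sigma=\Sigma G$. By Proposition~\ref{P:obstruction} this functor is not exact.
\end{proof}

\begin{remark}
By the theorem of Krause and Keller \cite[Section~4]{Kra20}, the enhancement of $\cT$ does give $\widehat\cT$ a triangulated structure. So part (iii) is not vacuous, and the failure in part (ii) concerns compatibility with $\cT'$, not the additive category $\widehat{\cT'}$. The same theorem shows that $\cT'$ has no morphic enhancement, although it is an increasing union of algebraic triangulated subcategories.
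\end{remark}

\section{Discrete completions}\label{S:discrete}

The tower $\Hom_{\bK[t]}(H_n,H)$ behind Theorem~\ref{T:counter} is the kernel of a map between Mittag-Leffler towers, but has non-zero $\lim^1$. We now ask for a property of the pro-groups $\bH(X,Y)$ which does pass to kernels. From here on $\cT$ is an arbitrary triangulated category.

\begin{definition}
A subcategory $\cS\subseteq\Ind\cT$ is \emph{discrete} if $\bH(X,\Sigma^nY)$ is constant for all $X,Y\in\cS$ and $n\in\bZ$.

A \emph{candidate triangle} is a sequence $X\to Y\to Z\to\Sigma X$ in $\Mod\cT$ whose associated long sequence is a complex. It is \emph{exact} if this complex is exact, and it is an \emph{ind-triangle} if it is a filtered colimit of distinguished triangles of $\cT$.

We denote by $\langle\cS\rangle$ the smallest replete subcategory of $\Ind\cT$ which contains $\cS$, is closed under $\Sigma^{\pm1}$, finite direct sums and summands, and contains the third term of an ind-triangle whenever it contains the first two.
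\end{definition}

\begin{theorem}\label{T:discrete}
If $\cS\subseteq\Ind\cT$ is discrete, then so is $\langle\cS\rangle$. The ind-triangles with terms in $\langle\cS\rangle$ make it an idempotent complete triangulated category.
\end{theorem}

\subsection{Ind-triangles}

Ind-triangles are exact, have cohomological terms, and are closed under rotation. Candidate triangles form a module category, whose finitely presented objects are those with terms in $\fp\cT$. By \cite[Lemma~4.1]{CB}, a candidate triangle is an ind-triangle if and only if every morphism to it from a finitely presented one factors through a distinguished triangle of $\cT$.

We use the following notation for a morphism $u\colon X\to Y$ in $\Ind\cT$. Write $u$ as the colimit of morphisms $u_i\colon x_i\to y_i$ in $\cT$, indexed by a cofinite directed poset. Complete each $u_i$ to a distinguished triangle $\delta_i$ with third term $z_i$. Set $K_i=\ker u_i$ and $Q_i=\coker u_i$, with colimits $K=\ker u$ and $Q=\coker u$. There are short exact sequences
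\begin{equation}\label{E:ses}
0\to Q_i\to z_i\to\Sigma K_i\to0 .
\end{equation}
For $i\le j$, any fill-in $\delta_i\to\delta_j$ gives a morphism between these sequences which is the transition map at both ends. The fill-ins need not be compatible with composition.

\begin{lemma}\label{L:recognise}
Let $\Delta=(X\xrightarrow{u}Y\to Z\to\Sigma X)$ be an exact candidate triangle with $X,Y\in\Ind\cT$. If each square $u_i\to u$ extends to a morphism $\alpha_i\colon\delta_i\to\Delta$, then $\Delta$ is an ind-triangle.
\end{lemma}

\begin{proof}
By exactness, $Z$ is an extension of $\Sigma K$ by $Q$. Let $Z^i$ be its pullback along $\Sigma K_i\to\Sigma K$. Then $\Delta$ is the colimit of the candidate triangles $\Delta^i=(x_i\to Y\to Z^i\to\Sigma x_i)$. By the five lemma, $\alpha_i$ identifies $Z^i$ with the pushout $z_i\sqcup_{Q_i}Q$. Hence $\Delta^i$ is the colimit over $j\ge i$ of
\[
\Delta^{ij}=\bigl(x_i\to y_j\to z_i\sqcup_{Q_i}Q_j\to\Sigma x_i\bigr).
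\]
So it suffices to factor each canonical map $\lambda\colon\Delta^{ij}\to\Delta$ through a distinguished triangle of $\cT$.

A fill-in $\delta_i\to\delta_j$ induces a morphism $\beta\colon\Delta^{ij}\to\delta_j$, and $\lambda-\alpha_j\beta$ has the form $(0,0,\varepsilon)$. As this is a morphism of candidate triangles, $\varepsilon$ vanishes on $Q_j$ and takes values in $Q$. It therefore comes from a map $\Sigma K_i\to Q$. This map factors through some $Q_k\subseteq z_k$, since $\Sigma K_i$ is finitely presented. Thus $(0,0,\varepsilon)$ factors through $\alpha_k$, and $\lambda$ factors through $\delta_j\oplus\delta_k$.
\end{proof}

\begin{corollary}\label{C:restrict}
If $F\colon\cT\to\cU$ is an exact functor, then $F_*\colon\cU\to\Ind\cT$, $U\mapsto\cU(F-,U)$, takes distinguished triangles to ind-triangles.
\end{corollary}

\begin{proof}
The morphisms $\alpha_i$ are provided by TR3 in $\cU$.
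\end{proof}

\subsection{Cones}

\begin{lemma}\label{L:hull}
If $\cS$ is discrete, then so is $\langle\cS\rangle$.
\end{lemma}

\begin{proof}
For $X\in\Ind\cT$ the functor $\bH(X,-)$ is exact. So the modules $N$ for which $\bH(X,N)$ is constant are closed under kernels, cokernels and extensions, and hence also under summands. The third term of an ind-triangle on $u$ is an extension of $\Sigma\ker u$ by $\coker u$. It follows that $\bH(X,Y)$ is constant for all $X\in\cS$ and $Y\in\langle\cS\rangle$. Now fix $Y\in\langle\cS\rangle$ and repeat the argument with the exact functors $\bH(-,\Sigma^nY)$.
\end{proof}

\begin{proposition}\label{P:cones}
Every morphism $u\colon X\to Y$ in a discrete subcategory is the first map of an ind-triangle.
\end{proposition}

\begin{proof}
We first show that the inverse system $G_i=\Hom(\Sigma K_i,Q)$ is constant as a pro-group. For $M\in\fp\cT$ let $C(M)$ be the cokernel of $\Hom(M,X)\to\Hom(M,Y)$. The kernel of this map is $\Hom(M,K)$. There is a natural map $C(M)\to\Hom(M,Q)$, which is bijective if $M$ is representable. Since $\Hom(-,X)$ and $\Hom(-,Y)$ are exact on $\fp\cT$, the snake lemma applied to \eqref{E:ses} gives an exact sequence
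\[
\Hom(Q_i,K)\to C(\Sigma K_i)\to C(z_i)\to C(Q_i)\to0 .
\]
The group $G_i$ is the kernel of the composite $\Hom(z_i,Q)=C(z_i)\to C(Q_i)\to\Hom(Q_i,Q)$. We obtain an exact sequence
\[
\Hom(Q_i,K)\to C(\Sigma K_i)\to G_i\to C(Q_i)\to\Hom(Q_i,Q).
\]
It is natural with respect to morphisms between the sequences \eqref{E:ses}, and its terms only involve their ends. It is thus an exact sequence of inverse systems.

The four outer terms are constant. Indeed, exactness shows that $\bH(\Sigma K,E)$, $\bH(Q,E)$ and $\bH(E,Q)$ are constant for $E\in\{X,Y\}$. The systems $C(\Sigma K_i)$ and $C(Q_i)$ are cokernels of maps between these pro-groups, and
\[
\bH(Q,K)=\ker\bigl(\bH(Q,X)\to\bH(Q,Y)\bigr),\qquad\bH(Q,Q)=\ker\bigl(\bH(Y,Q)\to\bH(X,Q)\bigr).
\]
Hence $G$ is constant, and $\lim^2G=0$ by Lemma~\ref{L:lim}.

Set $Z^i=z_i\sqcup_{Q_i}Q$, which is an extension of $\Sigma K_i$ by $Q$. For $i\le j$, a fill-in gives a morphism $t_{ij}\colon Z^i\to Z^j$ inducing the identity on $Q$ and the transition map on the quotients. Such morphisms form a torsor under $G_i$, and the elements $t_{jk}t_{ij}-t_{ik}\in G_i$ form a $2$-cocycle. This cocycle is the coboundary of a cochain $(e_{ij})$, and the morphisms $t_{ij}-e_{ij}$ make $(Z^i)$ a direct system. Its colimit $Z$ is an extension of $\Sigma K$ by $Q$, and so defines an exact candidate triangle on $u$. The maps $z_i\to Z^i\to Z$ show that Lemma~\ref{L:recognise} applies.
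\end{proof}

\subsection{Linear equations}

In a discrete category, linear equations can be solved one finite piece at a time.

\begin{lemma}\label{L:linear}
For $1\le k\le n$ let $p_k\colon A_k\to W$, $r_k\colon V\to E_k$ and $c_k\colon A_k\to E_k$ be morphisms in a discrete subcategory. Suppose that for every diagram $(a_k\to t)_k$ in $\cT$ with a morphism to $(A_k\to W)_k$, there is a \emph{local solution}: a map $t\to V$ such that each composite $a_k\to t\to V\to E_k$ equals $a_k\to A_k\to E_k$. Then there is a $\psi\colon W\to V$ with $r_k\psi p_k=c_k$ for all $k$.
\end{lemma}

\begin{proof}
Write $(A_k\to W)_k$ as a filtered colimit of diagrams $(a^i_k\to t^i)_k$ in $\cT$. Let $C_i$ be the cokernel of $\Hom(t^i,V)\to\bigoplus_k\Hom(a^i_k,E_k)$, and let $C$ be the cokernel of $\Hom(W,V)\to\bigoplus_k\Hom(A_k,E_k)$. By discreteness, the natural map $C\to(C_i)_i$ is an isomorphism of pro-groups. The class of $(c_k)_k$ vanishes in every $C_i$, and therefore in $C$.
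\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:discrete}]
The category $\langle\cS\rangle$ is discrete by Lemma~\ref{L:hull}, and it is idempotent complete by definition. Ind-triangles are closed under isomorphisms and rotations, and they include the triangles $X=X\to0\to\Sigma X$. Cones exist by Proposition~\ref{P:cones}. We prove TR3 and the octahedral axiom together.

Let $\Delta=(u,v,w)$ and $\Delta'=(u',v',w')$ be ind-triangles in $\langle\cS\rangle$, and let $(f,g)$ be a commutative square from $u$ to $u'$. The first and the last map of \eqref{E:cone} do not involve $h$. Call them $m$ and $r$, and choose an ind-triangle
\[
\Gamma=\bigl(Y\oplus X'\xrightarrow{m}Z\oplus Y'\xrightarrow{(p_1\ p_2)}W\xrightarrow{q}\Sigma Y\oplus\Sigma X'\bigr).
\]
We claim that there is a morphism $\psi\colon W\to\Sigma X\oplus Z'$ with
\begin{equation}\label{E:system}
\mathrm{pr}_1\psi p_1=-w,\qquad\psi p_2=\left(\begin{smallmatrix}0\\ v'\end{smallmatrix}\right),\qquad r\psi=q .
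\end{equation}
Granting this, set $h=\mathrm{pr}_2\psi p_1$, so that $p=\psi\circ(p_1\ p_2)$ is the middle map of \eqref{E:cone}. The equations $pm=0$ and $rp=0$ give $hv=v'g$ and $w'h=\Sigma f\circ w$. Hence $h$ is a fill-in. Its mapping cone is exact, and $(1,1,\psi)$ is a morphism from $\Gamma$ to this cone. By the five lemma it is an isomorphism, so the cone is an ind-triangle.

It remains to find local solutions of \eqref{E:system}, as in Lemma~\ref{L:linear}. Write $\Delta$ and $\Delta'$ as filtered colimits of distinguished triangles. After reindexing, cf.\ \cite[Section~6.1]{KS}, we have $\Delta=\colim\delta_s$ and $\Delta'=\colim\delta'_s$ over the same filtered category, and $(f,g)$ is the colimit of squares $(f_s,g_s)$. We mark the terms and maps of $\delta_s$ and $\delta'_s$ with the index $s$. Then $m$ is the colimit of the corresponding maps $m_s\colon y_s\oplus x'_s\to z_s\oplus y'_s$.

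Consider a diagram $a_1\to t\leftarrow a_2$ in $\cT$ with a morphism to $Z\to W\leftarrow Y'$. Local solutions can be pulled back, and $\Gamma$ is an ind-triangle. So we may assume that $t$ is the third term of a distinguished triangle
\[
\gamma=\bigl(b\to c\to t\xrightarrow{q_0}\Sigma b\bigr)
\]
with a morphism $\gamma\to\Gamma$, and that the maps $a_k\to t$ factor through maps $a_k\to c$ which lie over the inclusions of $Z$ and $Y'$ into $Z\oplus Y'$. By finite presentability, for some $s$ the square from $b\to c$ to $m$ factors through $m_s$, in such a way that $a_1$ maps into $z_s$ and $a_2$ maps into $y'_s$.

By the octahedral axiom in $\cT$, the square $(f_s,g_s)$ has a fill-in whose mapping cone $\gamma_s$ is distinguished. The first map of $\gamma_s$ is $m_s$, so TR3 gives a morphism $\gamma\to\gamma_s$ extending our square. Let $\psi_0$ be the composite
\[
t\to\Sigma x_s\oplus z'_s\to\Sigma X\oplus Z'
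\]
of its third component with the colimit map. The first two equations of \eqref{E:system} hold on $a_1$ and $a_2$, because the middle map of $\gamma_s$ has first row $(-w_s\ \ 0)$ and second column $\left(\begin{smallmatrix}0\\ v'_s\end{smallmatrix}\right)$. The last map of $\gamma_s$ is compatible with $r$. So $r\psi_0$ is the composite of $q_0$ with $\Sigma b\to\Sigma Y\oplus\Sigma X'$, and this is the restriction of $q$ to $t$. Thus $\psi_0$ is a local solution.
\end{proof}

\subsection{Metric completions and quotients}

An exact functor $F\colon\cT\to\cU$ is a cohomological quotient functor in the sense of Krause if and only if restriction $\Mod\cU\to\Mod\cT$ is fully faithful \cite[Sections~3 and~4]{Kra05}. Verdier quotients and idempotent completions are examples.

\begin{proposition}
Let $\cS$ be a metric completion $\fS_\cM$, or the image of $F_*$ for a cohomological quotient functor $F\colon\cT\to\cU$. Then $\cS$ is discrete, and the inclusion of $\fS_\cM$, respectively $\cU$, into $\langle\cS\rangle$ is exact.
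\end{proposition}

\begin{proof}
If $(x_m)$ is Cauchy and $Y$ is compactly supported, then the tower $(Y(x_m))_m$ eventually consists of isomorphisms. So $\fS_\cM$ is discrete. Its distinguished triangles are colimits of sequences of distinguished triangles, by definition.

In the second case, write $F_*U=\colim x_i$. The counit of the adjunction between $\Mod\cT$ and $\Mod\cU$ is invertible, so $\colim Fx_i\cong U$ in $\Ind\cU$. Hence $\bH(F_*U,F_*U')=(\cU(Fx_i,U'))_i$ is constant. Exactness is Corollary~\ref{C:restrict}.
\end{proof}

\section{An example}\label{S:example}

Let $\cZ\subseteq S^1$ be an infinite discrete set, all of whose accumulation points are two-sided. We put no bound on their number. For instance, $\cZ$ may consist of a copy of $\bZ$ in each complementary interval of a Cantor set. Every $x\in\cZ$ has a predecessor $x^-$ and a successor $x^+$, and we set $x^\pm=x$ for an accumulation point $x$. An \emph{arc} of $\cZ$, or of its closure $\overline\cZ$, is a set of two points $\{x,x'\}$ with $x'\notin\{x^-,x,x^+\}$. Intervals are taken anticlockwise.

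The discrete cluster category $\cC(\cZ)$ of \cite{IT} is a $\bK$-linear Krull--Schmidt triangulated category, whose indecomposable objects are the arcs of $\cZ$, and $\Sigma\{x,x'\}=\{x^-,x'^-\}$. Its morphisms are described as follows, cf.\ \cite{GHJ}. The space $\Hom(\{x,x'\},\{y,y'\})$ has dimension at most one. It is non-zero if and only if, possibly after swapping $y$ and $y'$, we have
\begin{equation}\label{E:arcs}
y\in[x,x'^-)\qquad\text{and}\qquad y'\in[x',x^-).
\end{equation}
A non-zero morphism then factors through an arc precisely when this arc has one endpoint in $[x,y]$ and the other in $[x',y']$.

Given an arc $\{f,f'\}$ of $\overline\cZ$, choose a sequence $(f_n)$ in $\cZ$ which is constant equal to $f$ if $f\in\cZ$, and which increases to $f$ otherwise. Choose $(f'_n)$ in the same way. For large $n$ there are non-zero morphisms $\{f_n,f'_n\}\to\{f_{n+1},f'_{n+1}\}$. As for the double fans of \cite{CG}, we denote their colimit in $\Ind\cC(\cZ)$ by $\{f,f'\}$. The proof below shows that it does not depend on the choices. Let $\overline\cC(\cZ)$ be the category of finite direct sums of these functors.

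\begin{theorem}\label{T:cluster}
The category $\overline\cC(\cZ)$ is discrete and equal to $\langle\overline\cC(\cZ)\rangle$. It is thus a Hom-finite Krull--Schmidt triangulated category, whose indecomposable objects are the arcs of $\overline\cZ$. If $\cZ$ has uncountably many accumulation points, then $\overline\cC(\cZ)$ is not contained in $\fS_\cM$ for any good metric $\cM$ on $\cC(\cZ)$.
\end{theorem}

\begin{proof}
We borrow a device from \cite{PY}. Given finitely many accumulation points, replace each of them by an interval containing a new copy of $\bZ$. Call the resulting set $\cZ'$, and let $\pi\colon\cZ'\to\overline\cZ$ collapse the new copies. By the construction in \cite{IT}, the category $\cC(\cZ)$ is a triangulated subcategory of $\cC(\cZ')$. Let $h\colon\cC(\cZ')\to\Ind\cC(\cZ)$ be the restricted Yoneda functor.

Let $E=\{e,e'\}$ be an arc of $\cZ'$. If $\pi e=\pi e'$, then $hE=0$ by \eqref{E:arcs}. Otherwise let $(x_n)$ be a sequence of arcs defining $\{\pi e,\pi e'\}$. For large $n$ there are compatible non-zero morphisms $x_n\to E$. For a fixed arc $t$ of $\cZ$ and $n\gg0$, the endpoints of $t$ and $\Sigma t$ do not lie between those of $x_n$ and the new endpoints of $E$. So $\Hom(t,x_n)\to\Hom(t,E)$ is bijective, and $hE\cong\{\pi e,\pi e'\}$.

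Now fix one point in each new copy of $\bZ$, and call an arc of $\cZ'$ \emph{standard} if its endpoints lie in $\cZ$ or are among these fixed points. Let $E$ and $E'$ be standard. For $n\gg0$, condition \eqref{E:arcs} holds for $(E,E')$ if and only if it holds for $(x_n,E')$, and then $x_n\to E'$ factors through $E$. So $\Hom(E,E')\to\Hom(x_n,E')$ is bijective. Hence $\bH(hE,hE')$ is constant with value $\Hom(E,E')$.

Any finitely many arcs of $\overline\cZ$ are the images of standard arcs for a suitable $\cZ'$. It follows that $\overline\cC(\cZ)$ is discrete, closed under $\Sigma^{\pm1}$, Hom-finite and Krull--Schmidt, with the stated indecomposable objects. Moreover, each of its morphisms lifts to some $\cC(\cZ')$. By Corollary~\ref{C:restrict} it is the first map of an ind-triangle whose third term lies in $\overline\cC(\cZ)$. Cones in $\langle\overline\cC(\cZ)\rangle$ are unique up to isomorphism by Theorem~\ref{T:discrete}, which proves the first claim.

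Suppose now that there are uncountably many accumulation points and that $\overline\cC(\cZ)\subseteq\fS_\cM$. Fix $x\in\cZ$ and set $F_a=\{x,a\}$ for each accumulation point $a$. For some $n$, the set $A$ of points $a$ for which $F_a$ is compactly supported at $n$ is uncountable. So some $a\in A$ is the limit of an increasing sequence in $A$. Write $F_a$ as the colimit of a Cauchy sequence $(y_m)$. For a suitable $m$, the colimit map $\lambda\colon y_m\to F_a$ induces bijections
\[
\Hom(F_a,F_b)\to\Hom(y_m,F_b)\qquad\text{for all }b\in A.
\]
Taking $b=a$ shows that $\lambda\neq0$. On the other hand, $\lambda$ factors through an arc $\{x,y\}$ of $\cZ$ with $y\in(x,a)$, and hence through $F_b$ for any $b\in A\cap(y,a)$. For such a point $b$ we have $\Hom(F_a,F_b)=0$ by \eqref{E:arcs}. Thus $\Hom(y_m,F_b)=0$ and $\lambda=0$, a contradiction.
\end{proof}

If $\cZ$ has finitely many accumulation points, then $\overline\cC(\cZ)$ is the coaisle metric completion which \cite{CG} and \cite{Mat} compare with the category of \cite{PY}.

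\end{document}
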